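\documentclass[11pt]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BN}{\mathbb{N}}
\newcommand{\BQ}{\mathbf{Q}}
\newcommand{\Bp}{\mathbf{p}}
\newcommand{\Glie}{\mathfrak{g}}
\newcommand{\Alie}{\mathfrak{a}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ad}{\operatorname{ad}}

\allowdisplaybreaks

\title{Polynomiality of Theta series via commutators}
\author{Claude}
\date{Autonomous unpublished manuscript}

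\begin{document}

\begin{abstract}
Theta series measure how far the T-series of a quantum loop algebra or of a shifted Yangian are from being group-like. H.~Zhang proved that their weight components are polynomial in the spectral parameter. We give a short proof, common to the two cases and valid in all types, which includes the degree bound and the location of the coefficients. The coproduct of a T-series commutes with the coproduct of any Drinfeld--Cartan element. This yields a recursion with polynomial right-hand side, and reduces the theorem to the injectivity of a commutator map. No representation, R-matrix or shuffle algebra is used.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $\Glie$ be a simple Lie algebra of finite dimension over $\BC$, and let $q \in \BC^{\times}$ have infinite order. The quantum loop algebra $U = U_q(L\Glie)$ and the Yangian of $\Glie$ each contain a large commutative subalgebra, the Drinfeld--Cartan subalgebra, on which the coproduct is hard to compute. Zhang \cite{Z} discovered that for well-chosen generating series this coproduct has a polynomiality property, and that the property extends to the shifted Yangians $Y_{\mu}$ with their coproducts $Y_{\mu+\nu} \to Y_{\mu} \otimes Y_{\nu}$. The purpose of this paper is to prove his theorem by a short computation inside the algebras, the same one in both cases.

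\medskip

\noindent {\bf T-series and Theta series.}
Let $\Bp = (\Bp_i)_{i\in I}$ be a tuple of polynomials indexed by the Dynkin nodes, and let $\zeta$ be the coweight with $\langle \zeta, \alpha_i\rangle = \deg \Bp_i$. One attaches to $\Bp$ a Drinfeld--Cartan series $T(z)$. It is the T-series of Frenkel--Hernandez \cite{FH} in the loop case and the S-series of \cite{Z} in the Yangian case. The equation
$$ \Delta(T(z)) = (1 \otimes T(z))\, \Omega(z)\, (T(z) \otimes 1) $$
defines a series $\Omega(z)$, whose components have weights $(-\beta,\beta)$ with $\beta$ in the positive root cone $\BQ_+$. Up to an explicit scalar factor in the Yangian case, these are the components $\Theta_{\beta}(z)$ of the Theta series. We prove the following statements, in which a superscript $\pm$ indicates the subalgebra generated by the Drinfeld generators $x^{\pm}_{i,n}$.
\begin{itemize}
\item[(i)] Theorem \ref{thm: Yangian}. For arbitrary coweights $\mu$ and $\nu$, the component $\Theta_{\beta}(z)$ is a polynomial of degree at most $\langle \zeta,\beta\rangle$ with coefficients in $Y_{\mu}^- \otimes Y_{\nu}^+$.
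\item[(ii)] Theorem \ref{thm: loop}. For the quantum loop algebra, $\Theta_{\beta}(z)$ is a polynomial of degree at most $\langle \zeta,\beta\rangle$ with coefficients in $U_q^-(\mathfrak{c}) \otimes U_q^+(\mathfrak{c})$. Here $U_q^{\pm}(\mathfrak{c})$ is the intersection of $U^{\pm}$ with the lower Borel subalgebra.
\end{itemize}
Both statements also hold for the inverse series. They are \cite[Theorem 5.7, Proposition 5.11]{Z} and \cite[Theorem 9.5]{Z} respectively. They have been applied to R-matrices in \cite{Z,Z2}, and Milot \cite{Milot} has computed Theta series explicitly for Yangians of type A and for the quantum loop algebra of type $A_2$.

\medskip

\noindent {\bf Earlier proofs.}
In \cite{Z} the two cases are treated by different methods. For (i), the Theta series is first shown to be an associator between completed triple tensor products of modules. The location of the coefficients is proved separately, from the lower triangular R-matrix of Gautam--Toledano Laredo--Wendlandt \cite{GTLW}. For (ii), the Theta series is read off from the monodromy matrix of an infinite-dimensional module over the upper Borel subalgebra. This uses Damiani's factorization of the universal R-matrix \cite{Da1} and the grading theorem for such modules \cite{FH,FJMM}.

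More recently Negu\c{t} \cite[Theorem 4.4]{Neg} proved polynomiality for a much wider class of quantum loop algebras. He works with shuffle algebras, and with a coproduct that he constructs and then identifies with the Drinfeld--Jimbo coproduct in the affine case. We address neither this wider class nor the associator interpretation.

\medskip

\noindent {\bf The commutator equation.}
Let $h$ be a Drinfeld--Cartan element and write $\Delta(h) = h \otimes 1 + 1 \otimes h + \rho$. Since $\Delta(h)$ commutes with $\Delta(T)$, we have
$$ [h \otimes 1 + 1 \otimes h,\, \Omega] = \Omega \cdot (T \otimes 1) \rho\, (T \otimes 1)^{-1} - (1 \otimes T)^{-1} \rho\, (1 \otimes T) \cdot \Omega. $$
Suppose that $\rho$ involves only $x^-$ in the first factor and only $x^+$ in the second. The commutation relations of $T$ then make the two conjugates of $\rho$ polynomial, with exactly the required degree bound. So (i) and (ii) follow by induction on $\beta$, provided that the commutators on the left-hand side are jointly injective in nonzero weight (Proposition \ref{prop: criterion}). This injectivity is elementary.
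\begin{itemize}
\item[(iii)] Lemma \ref{lem: Yangian separating}. For shifted Yangians a single $h$ suffices. Its commutator satisfies the Heisenberg relation with a locally nilpotent derivation.
\item[(iv)] Lemma \ref{lem: loop separating}. For the quantum loop algebra, injectivity comes down to the invertibility of the shift $x_{i,n}^+ \mapsto x_{i,n+1}^+$.
\end{itemize}
The hypothesis on $\rho$ is a classical formula in the Yangian case. In the loop case it could be quoted from the theory of the universal R-matrix \cite{KT,EKP}, but we deduce it from (iv). The results that we take from the literature are the PBW and coproduct statements (Y1)--(Y4) and (U1)--(U3) below.

Two features of the argument have precedents. Recursion from the coproduct of a degree one Cartan element is the method by which the lower triangular Yangian R-matrix is built in \cite[\S 4.2]{GTLW}. There the commutator is inverted by expanding in an additional spectral parameter, which is absent here. Induction on the height, combined with the injectivity of a commutator, is also the closing step of Zhang's proof of (i). There it is applied to the generators $x_{i,0}^+$ and to an equation supplied by the associator.

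\medskip

Sections \ref{sec: Yangian} and \ref{sec: loop} recall the algebras and the series $T(z)$. Section \ref{sec: criterion} defines Theta series and derives a polynomiality criterion from the commutator equation. The criterion is verified for shifted Yangians in Section \ref{sec: poly Yangian} and for the quantum loop algebra in Section \ref{sec: poly loop}.

\section{Generalities on shifted Yangians} \label{sec: Yangian}
This section lists what we need about shifted Yangians and recalls the S-series. Our conventions are those of \cite{Z}.

Let $(\alpha_i)_{i\in I}$, with $I = \{1,\dots,r\}$, be the simple roots of $\Glie$. Normalize the invariant form so that the $d_i := (\alpha_i,\alpha_i)/2$ are coprime positive integers, and put $b_{ij} := (\alpha_i,\alpha_j)$, $c_{ij} := b_{ij}/d_i$ and $d_{ij} := b_{ij}/2$. Let $\BQ$ be the root lattice, $\BQ_+ := \sum_i \BN\alpha_i$ with $\BN = \BZ_{\geq 0}$, and $\BQ_> := \BQ_+ \setminus \{0\}$. The height of $\beta = \sum_i \beta_i \alpha_i$ is $|\beta| := \sum_i \beta_i$. If $V$ is $\BQ$-graded, then $V_{\beta}$ denotes its component of weight $\beta$. We use the symbol $\sigma$ for the shift of the mode index:
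$$ f(\sigma)\, x_{j,n}^{\pm} := \sum_k f_k\, x_{j,n+k}^{\pm} \quad \textrm{for } f(\sigma) = \sum_k f_k \sigma^k. $$

\subsection{Shifted Yangians and their coproducts}
Let $\mu$ be a coweight and $n_i := \langle \mu,\alpha_i\rangle$. The algebra $Y_{\mu}$ has generators $x_{i,n}^{\pm}$ and $\xi_{i,p}$, for $i \in I$, $n \in \BN$ and $p \in \BZ$, and relations
\begin{gather*}
[\xi_{i,p}, \xi_{j,p'}] = 0, \qquad [x_{i,m}^+, x_{j,n}^-] = \delta_{ij}\xi_{i,m+n}, \\
[\xi_{i,p+1}, x_{j,n}^{\pm}] - [\xi_{i,p}, x_{j,n+1}^{\pm}] = \pm d_{ij}(\xi_{i,p} x_{j,n}^{\pm} + x_{j,n}^{\pm}\xi_{i,p}), \\
[x_{i,m+1}^{\pm}, x_{j,n}^{\pm}] - [x_{i,m}^{\pm}, x_{j,n+1}^{\pm}] = \pm d_{ij}(x_{i,m}^{\pm} x_{j,n}^{\pm} + x_{j,n}^{\pm} x_{i,m}^{\pm}), \\
(\ad x_{i,0}^{\pm})^{1-c_{ij}}(x_{j,0}^{\pm}) = 0 \ \ (i \neq j), \qquad \xi_{i,-n_i-1} = 1, \qquad \xi_{i,p} = 0 \ \ (p < -n_i-1).
\end{gather*}
For $\mu = 0$ it is the ordinary Yangian. It is $\BQ$-graded, with $x_{i,n}^{\pm}$ of weight $\pm\alpha_i$ and $\xi_{i,p}$ of weight $0$. The subalgebras $Y_{\mu}^{\pm}$ and $Y_{\mu}^0$ are generated by the $x_{i,n}^{\pm}$ and by the $\xi_{i,p}$ respectively. Define elements $t_{i,m} \in Y_{\mu}^0$ by
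$$ \overline{\xi}_i(z) := z^{-n_i}\sum_{p\in\BZ} \xi_{i,p} z^{-p-1} = \exp\Big(\sum_{m\geq 0} t_{i,m} z^{-m-1}\Big). $$
Let $\Alie$ be their linear span. We identify the spaces $\Alie$ for different $\mu$ through the basis $(t_{i,m})$.

The relation between $\xi$ and $x^{\pm}$ says that $\overline{\xi}_i(z)$ conjugates $x_{j,n}^{\pm}$ into $\frac{z-\sigma\pm d_{ij}}{z-\sigma\mp d_{ij}}\, x_{j,n}^{\pm}$. Hence there are linear maps $\lambda_j: \Alie \to \BC[\sigma]$ such that
\begin{equation} \label{eq: lambda}
[h, x_{j,n}^{\pm}] = \pm \lambda_j(h)\, x_{j,n}^{\pm} \quad (h \in \Alie), \qquad \lambda_j(\log \overline{\xi}_i(z)) = \log \frac{z-\sigma+d_{ij}}{z-\sigma-d_{ij}}.
\end{equation}
In particular $\lambda_j(t_{i,1}) = b_{ij}\sigma$.

Finkelberg--Kamnitzer--Pham--Rybnikov--Weekes \cite{FKPRW} constructed algebra homomorphisms $\Delta_{\mu,\nu}: Y_{\mu+\nu} \to Y_{\mu} \otimes Y_{\nu}$, with $\Delta_{0,0}$ the usual coproduct. We use four known facts.
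\begin{itemize}
\item[(Y1)] \cite[\S 3]{FKPRW} Multiplication $Y_{\mu}^- \otimes Y_{\mu}^0 \otimes Y_{\mu}^+ \to Y_{\mu}$ is bijective, and $Y_{\mu}^0$ is the polynomial algebra on the $t_{i,m}$.
\item[(Y2)] \cite[Corollary 3.16, Theorem 4.12]{FKPRW} For antidominant $\epsilon, \eta$ there are injective homomorphisms $\iota_{\epsilon,\eta}: Y_{\mu} \to Y_{\mu+\epsilon+\eta}$ given by
$$ x_{i,n}^+ \mapsto x^+_{i,n-\langle\epsilon,\alpha_i\rangle}, \qquad x_{i,n}^- \mapsto x^-_{i,n-\langle\eta,\alpha_i\rangle}, \qquad t_{i,m} \mapsto t_{i,m}. $$
They satisfy $(\iota_{\epsilon,0} \otimes \iota_{0,\eta}) \circ \Delta_{\mu,\nu} = \Delta_{\mu+\epsilon,\nu+\eta} \circ \iota_{\epsilon,\eta}$.
\item[(Y3)] \cite{Knight}, \cite[Lemma 2.5]{HZ} The series $\Delta_{\mu,\nu}(\overline{\xi}_i(z)) - \overline{\xi}_i(z) \otimes \overline{\xi}_i(z)$ has coefficients in $\bigoplus_{\beta\in\BQ_>} (Y_{\mu})_{-\beta} \otimes (Y_{\nu})_{\beta}$.
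\item[(Y4)] \cite[\S 4]{GNW} In the ordinary Yangian,
$$ \Delta_{0,0}(t_{i,1}) = t_{i,1} \otimes 1 + 1 \otimes t_{i,1} - \sum_{\alpha>0} (\alpha_i,\alpha)\, x_{\alpha}^- \otimes x_{\alpha}^+. $$
The sum is over the positive roots, and the $x_{\alpha}^{\pm}$ are dual root vectors of $\Glie$, written as Lie polynomials in the $x_{j,0}^{\pm} = x_{\alpha_j}^{\pm}$.
\end{itemize}

\subsection{S-series}
The series $A_i(z) \in 1 + z^{-1}Y_{\mu}^0[[z^{-1}]]$ of \cite{GKLO} are defined by
\begin{equation} \label{eq: GKLO}
\overline{\xi}_i(z) = \frac{1}{A_i(z)A_i(z-d_i)} \prod_{j\neq i} \prod_{k=1}^{-c_{ji}} A_j(z-d_{ij}-kd_j).
\end{equation}
After taking logarithms, this is a block triangular linear system whose diagonal blocks are invertible, because the Cartan matrix is. So the solution is unique and $\log A_i(z)$ has coefficients in $\Alie$. Let $d_ia_i$ be the coefficient of $z^{-1}$ in $A_i(z)$. The next lemma is \cite[Proposition 4.1]{Z}; we include a proof.

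\begin{lem} \label{lem: S}
There is a unique $S_i(z) \in 1 + z^{-1}Y_{\mu}^0[[z^{-1}]]$ such that
$$ \log S_i(z+d_i) - \log S_i(z) = \log A_i(z) + a_i \log\frac{z}{z+d_i}. $$
Its logarithm has coefficients in $\Alie$, and $\lambda_j(\log S_i(z)) = -\delta_{ij}\log(1-\sigma z^{-1})$.
\end{lem}
\begin{proof}
For any vector space $V$, the map $f(z) \mapsto f(z+d_i) - f(z)$ is a bijection from $z^{-1}V[[z^{-1}]]$ onto $z^{-2}V[[z^{-1}]]$. The right-hand side of the equation lies in $z^{-2}\Alie[[z^{-1}]]$. This proves the first two assertions.

Apply $\lambda_j$ to the logarithm of \eqref{eq: GKLO}. By \eqref{eq: lambda} and telescoping, the unique solution of the resulting system is
$$ \lambda_j(\log A_i(z)) = \delta_{ij}\log\frac{z-\sigma}{z-\sigma+d_i}. $$
In particular $\lambda_j(a_i) = -\delta_{ij}$. So $\lambda_j$ sends the right-hand side of the difference equation to $f(z+d_i) - f(z)$, where $f(z) = -\delta_{ij}\log(1-\sigma z^{-1})$. The last assertion follows from the bijection for $V = \BC[\sigma]$.
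\end{proof}

Let $\Bp = (\Bp_i)_{i\in I}$ be a tuple of monic polynomials, $\Bp_i(u) = \prod_k (u-a_{ik})$. Its {\it S-series} is $S_{\Bp}(z) := \prod_{i,k} S_i(z+a_{ik})$. By Lemma \ref{lem: S},
\begin{equation} \label{eq: S x}
S_{\Bp}(z)^{\pm1}\, x_{j,n}^{\mp}\, S_{\Bp}(z)^{\mp1} = \frac{\Bp_j(\sigma-z)}{\Bp_j(-z)}\, x_{j,n}^{\mp}.
\end{equation}

\section{Generalities on the quantum loop algebra} \label{sec: loop}
This section is the loop counterpart of the previous one. Write $[n]_q := (q^n-q^{-n})/(q-q^{-1})$.

\subsection{The two realizations}
Let $\theta$ be the highest root of $\Glie$. The algebra $U = U_q(L\Glie)$ is the quotient, by the relation $k_0k_{\theta} = 1$, of the Drinfeld--Jimbo algebra of the untwisted affinization of $\Glie$, with generators $e_i, f_i, k_i^{\pm1}$ for $0 \leq i \leq r$. Here $k_{\beta} := \prod_{i\in I} k_i^{\beta_i}$ for $\beta \in \BQ$. The coproduct is
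\begin{equation} \label{eq: DJ}
\Delta(e_i) = e_i \otimes 1 + k_i \otimes e_i, \quad \Delta(f_i) = 1 \otimes f_i + f_i \otimes k_i^{-1}, \quad \Delta(k_i) = k_i \otimes k_i.
\end{equation}
The algebra is $\BQ$-graded, with $e_i$ of weight $\alpha_i$ for $i \in I$, $e_0$ of weight $-\theta$, and $f_i$ of the opposite weight to $e_i$. Let $N^+$ and $N^-$ be the subalgebras generated by $e_0,\dots,e_r$ and by $f_0,\dots,f_r$. The lower Borel subalgebra $U_q(\mathfrak{c})$ is the Hopf subalgebra generated by $N^-$ and the $k_{\beta}$.

In Drinfeld's realization \cite{Beck1,Da2}, $U$ is generated by the $k_i^{\pm1}$, the $x_{i,n}^{\pm}$ of weight $\pm\alpha_i$, and the $h_{i,s}$ of weight $0$, for $i \in I$, $n \in \BZ$ and $s \in \BZ\setminus\{0\}$. The $h_{i,s}$ commute with each other and with the $k_j$, and
\begin{equation} \label{eq: h x}
[h_{i,s}, x_{j,n}^{\pm}] = \pm\frac{[sb_{ij}]_q}{s}\, x_{j,n+s}^{\pm}.
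\end{equation}
There is also a $\BZ$-grading, in which $k_i$, $x_{i,n}^{\pm}$ and $h_{i,s}$ have degrees $0$, $n$ and $s$.

Let $U^{\pm}$ be generated by the $x_{i,n}^{\pm}$, and $U^0$ by the $k_{\beta}$ and the $h_{i,s}$. Let $H^{\pm}$ be generated by the $h_{i,s}$ with $\pm s > 0$. Put $U_q^{\pm}(\mathfrak{c}) := U^{\pm} \cap U_q(\mathfrak{c})$. In the loop case $\Alie$ denotes the linear span of the $h_{i,s}$. We use three known facts.
\begin{itemize}
\item[(U1)] \cite{Beck1,Her} Multiplication $U^- \otimes U^0 \otimes U^+ \to U$ is bijective, and $U^0$ is the polynomial algebra on the $h_{i,s}$ over $\BC[k_1^{\pm1},\dots,k_r^{\pm1}]$.
\item[(U2)] \cite[Proposition 7.1]{Da1} The element $\Delta(h_{i,s}) - h_{i,s} \otimes 1 - 1 \otimes h_{i,s}$ lies in $\bigoplus_{\beta\in\BQ_>} U_{-\beta} \otimes U_{\beta}$.
\item[(U3)] \cite{Beck2}, \cite[Proposition 9.3]{Da2} We have $H^{\pm} \subset N^{\pm}$ and
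$$ N^+ \subset \sum_{\gamma\in\BQ_+} U^-_{-\gamma}\, k_{-\gamma}H^+\, U^+, \qquad N^- \subset \sum_{\gamma\in\BQ_+} U^-\, k_{\gamma}H^-\, U^+_{\gamma}. $$
\end{itemize}
Fact (U3) is a coarse form of Beck's PBW theorem. By that theorem, $N^+$ is spanned by the products of a monomial in the root vectors $E_{n\delta-\alpha}$, an element of $H^+$, and a monomial in the $E_{n\delta+\alpha}$, where $\alpha$ runs over the positive roots of $\Glie$. Moreover $E_{n\delta-\alpha} \in U^-_{-\alpha}k_{-\alpha}$ and $E_{n\delta+\alpha} \in U^+_{\alpha}$. The same applies to $N^-$, with $F_{n\delta+\alpha} \in U^-_{-\alpha}$ and $F_{n\delta-\alpha} \in k_{\alpha}U^+_{\alpha}$.

\subsection{T-series}
Let $\widetilde{B}(q)$ be the inverse of the matrix $([b_{ij}]_q)_{i,j\in I}$. For $s \neq 0$ put
$$ \hat{h}_{i,s} := \frac{s}{[s]_q}\sum_{j\in I}\widetilde{B}_{ij}(q^s)\, h_{j,s}. $$
Since $[sb]_q = [s]_q[b]_{q^s}$, relation \eqref{eq: h x} becomes
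\begin{equation} \label{eq: hat h x}
[\hat{h}_{i,s}, x_{j,n}^{\pm}] = \pm\delta_{ij}\, x_{j,n+s}^{\pm}.
\end{equation}
Following \cite[Proposition 5.5]{FH}, set $T_i(z) := \exp\big(\sum_{s>0}\hat{h}_{i,-s}z^s/s\big)$. Let $\Bp$ be a tuple of polynomials with constant term $1$, say $\Bp_i(u) = \prod_k(1-a_{ik}u)$. Its {\it T-series} is $T_{\Bp}(z) := \prod_{i,k}T_i(a_{ik}z)$. Exponentiating \eqref{eq: hat h x} gives
\begin{equation} \label{eq: T x}
T_{\Bp}(z)^{\pm1}\, x_{j,n}^{\mp}\, T_{\Bp}(z)^{\mp1} = \Bp_j(z\sigma^{-1})\, x_{j,n}^{\mp}.
\end{equation}

\section{Theta series and the commutator equation} \label{sec: criterion}
In this section we treat the two cases together, using the following notation.
$$
\begin{array}{l|cccc}
 & \CA \otimes \CB & \Delta & T & \chi_{\beta} \\ \hline
\textrm{Yangian case} & Y_{\mu} \otimes Y_{\nu} & \Delta_{\mu,\nu} & S_{\Bp}(z) & \prod_{i}\Bp_i(-z)^{\beta_i} \\
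\textrm{loop case} & U \otimes U & \Delta & T_{\Bp}(z) & 1
\end{array}
$$
In the Yangian case the same letter denotes an element of $\Alie$, or the series $T$, in each of $Y_{\mu}$, $Y_{\nu}$ and $Y_{\mu+\nu}$. The coweight $\zeta$ of $\Bp$ is defined by $\langle\zeta,\alpha_i\rangle = \deg\Bp_i$.

\subsection{Definition of Theta series}
For $\beta \in \BQ_+$ put
$$ \CE_{\beta} := \CA_{-\beta} \otimes \CB_{\beta} \quad \supset \quad \CP_{\beta} := \CA^-_{-\beta} \otimes \CB^+_{\beta}. $$
The direct sums $\CE$ and $\CP$ of these spaces are $\BQ_+$-graded algebras. By (U2), or by taking the logarithm in (Y3), every $h \in \Alie$ satisfies
\begin{equation} \label{eq: rho}
\Delta(h) = h \otimes 1 + 1 \otimes h + \rho(h), \qquad \rho(h) = \sum_{\beta\in\BQ_>}\rho_{\beta}(h), \quad \rho_{\beta}(h) \in \CE_{\beta}.
\end{equation}
As $\log T$ has coefficients in $\Alie$, the series $\Delta(T)$ has coefficients in $\CE$, and its component in $\CE_0$ is $T \otimes T$.

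\begin{defi}\cite[Definitions 5.2 and 9.2]{Z} \label{def: Theta}
Write $\Delta(T) = (1 \otimes T)\,\Omega\,(T \otimes 1)$, and let $\Omega_{\beta}$ be the component of $\Omega$ in $\CE_{\beta}$. Put $\Theta_{\beta}(z) := \chi_{\beta}\Omega_{\beta}$. The {\it Theta series} is the formal sum $\sum_{\beta\in\BQ_+}\Theta_{\beta}(z)$. Since $\Theta_0(z) = 1$, it has an inverse, whose components are denoted by $\widetilde{\Theta}_{\beta}(z)$.
\end{defi}

A priori $\Theta_{\beta}(z)$ is a Laurent series in $z^{-1}$ in the Yangian case, and a power series in $z$ in the loop case.

\subsection{A criterion for polynomiality}
For $h \in \Alie$ consider the operator
$$ D_h(X) := [h \otimes 1 + 1 \otimes h,\, X]. $$
It preserves $\CE_{\beta}$ and $\CP_{\beta}$.

\begin{defi}
An element $h \in \Alie$ is {\it pure} if $\rho(h) \in \CP$. A subset $\CH \subset \Alie$ is {\it separating} if, for every $\beta \in \BQ_>$, the operators $D_h$ with $h \in \CH$ have no common nonzero null vector in $\CE_{\beta}$.
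\end{defi}

\begin{lem} \label{lem: complement}
Let $\CH$ be separating, $\beta \in \BQ_>$ and $X \in \CE_{\beta}$. If $D_h(X) \in \CP_{\beta}$ for all $h \in \CH$, then $X \in \CP_{\beta}$.
\end{lem}
\begin{proof}
The operators $\ad h$ preserve each $\CA^{\pm}_{\gamma}$ and vanish on $\CA^0$. Choose a linear complement $V$ of $\BC$ in $\CA^0$. By the triangular decomposition, $\CA^-V \oplus \bigoplus_{\gamma\in\BQ_>}\CA^-\CA^0\CA^+_{\gamma}$ is a graded complement of $\CA^-$ in $\CA$, stable under $\ad\Alie$. Likewise $\CB^+$ has such a complement in $\CB$. So $\CP_{\beta}$ has a complement in $\CE_{\beta}$ that is stable under every $D_h$. The component of $X$ in this complement is killed by $D_h$ for all $h \in \CH$, and is therefore zero.
\end{proof}

\begin{prop} \label{prop: criterion}
Suppose that $\Alie$ contains a separating set $\CH$ of pure elements. Then for every $\beta \in \BQ_+$, both $\Theta_{\beta}(z)$ and $\widetilde{\Theta}_{\beta}(z)$ are polynomials of degree at most $\langle\zeta,\beta\rangle$ with coefficients in $\CP_{\beta}$.
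\end{prop}
\begin{proof}
Let $\CP_{\beta}^{\zeta} \subset \CP_{\beta}[z]$ be the space of polynomials of degree at most $\langle\zeta,\beta\rangle$. Then $\CP_{\beta}^{\zeta}\CP_{\gamma}^{\zeta} \subset \CP_{\beta+\gamma}^{\zeta}$. Fix $h \in \CH$, and for $\gamma \in \BQ_>$ put
$$ R_{\gamma} := \chi_{\gamma}\,(T \otimes 1)\,\rho_{\gamma}(h)\,(T \otimes 1)^{-1}, \qquad L_{\gamma} := \chi_{\gamma}\,(1 \otimes T)^{-1}\rho_{\gamma}(h)\,(1 \otimes T). $$
By purity, $\rho_{\gamma}(h)$ is a linear combination of tensors $x \otimes y$, where $x$ is a monomial in the $x^-_{j,n}$ and $y$ is a monomial in the $x^+_{j,n}$, each having $\gamma_j$ factors with index $j$. Applying \eqref{eq: S x} or \eqref{eq: T x} to each factor gives $R_{\gamma}, L_{\gamma} \in \CP_{\gamma}^{\zeta}$.

Since $h$ commutes with $T$, the element \eqref{eq: rho} commutes with $(1 \otimes T)\,\Omega\,(T \otimes 1)$. Multiply this relation by $(1 \otimes T)^{-1}$ on the left and by $(T \otimes 1)^{-1}$ on the right. Both commute with $h \otimes 1 + 1 \otimes h$, so
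$$ D_h(\Omega) = \Omega\,(T \otimes 1)\,\rho(h)\,(T \otimes 1)^{-1} - (1 \otimes T)^{-1}\rho(h)\,(1 \otimes T)\,\Omega. $$
Take the component in $\CE_{\beta}$ and multiply by $\chi_{\beta} = \chi_{\beta-\gamma}\chi_{\gamma}$. We obtain the {\it commutator equation}
\begin{equation} \label{eq: commutator}
D_h(\Theta_{\beta}(z)) = \sum_{\gamma\in\BQ_>,\ \beta-\gamma\in\BQ_+} \big(\Theta_{\beta-\gamma}(z)\,R_{\gamma} - L_{\gamma}\,\Theta_{\beta-\gamma}(z)\big).
\end{equation}

We prove that $\Theta_{\beta}(z) \in \CP_{\beta}^{\zeta}$ by induction on $|\beta|$, starting from $\Theta_0(z) = 1$. Let $\beta \in \BQ_>$, and let $X_n \in \CE_{\beta}$ be the coefficient of $z^n$ in $\Theta_{\beta}(z)$. By the induction hypothesis, the right-hand side of \eqref{eq: commutator} lies in $\CP_{\beta}^{\zeta}$ for every $h \in \CH$. If $n < 0$ or $n > \langle\zeta,\beta\rangle$, then $D_h(X_n) = 0$ for all $h \in \CH$, and so $X_n = 0$. For the remaining $n$, Lemma \ref{lem: complement} gives $X_n \in \CP_{\beta}$.

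Finally, for $\beta \neq 0$ we have $\widetilde{\Theta}_{\beta} = -\sum_{\gamma}\Theta_{\gamma}\widetilde{\Theta}_{\beta-\gamma}$, with $\gamma$ as in \eqref{eq: commutator}. Hence $\widetilde{\Theta}_{\beta}(z) \in \CP_{\beta}^{\zeta}$ by induction as well.
\end{proof}

\section{Polynomiality for shifted Yangians} \label{sec: poly Yangian}
In this section we verify the criterion for $Y_{\mu} \otimes Y_{\nu}$, with $\CH$ consisting of one element. Choose $m_i \in \BC$ such that $\sum_i m_ib_{ij} = 1$ for all $j \in I$, and put $t := \sum_i m_it_{i,1}$. By \eqref{eq: lambda},
\begin{equation} \label{eq: t x}
[t, x_{j,n}^{\pm}] = \pm x_{j,n+1}^{\pm}.
\end{equation}

\begin{lem} \label{lem: Yangian pure}
For all $\mu$ and $\nu$ we have $\rho(t) = -\sum_{\alpha>0}|\alpha|\, x_{\alpha}^- \otimes x_{\alpha}^+$. In particular $t$ is pure.
\end{lem}
\begin{proof}
For $(\mu,\nu) = (0,0)$ this is (Y4). We transport it as in the proof of \cite[Theorem 4.12]{FKPRW}. By (Y2), for antidominant $\epsilon$ and $\eta$, the injective map $\iota_{\epsilon,0} \otimes \iota_{0,\eta}$ sends the element $\rho(t)$ for $(\mu,\nu)$ to the element $\rho(t)$ for $(\mu+\epsilon,\nu+\eta)$. It also sends $x_{\alpha}^- \otimes x_{\alpha}^+$ to $x_{\alpha}^- \otimes x_{\alpha}^+$. So the formula holds for one of these two pairs if and only if it holds for the other. Now choose $\epsilon$ and $\eta$ so that $\mu+\epsilon$ and $\nu+\eta$ are antidominant, and pass from $(0,0)$ to $(\mu+\epsilon,\nu+\eta)$ and then to $(\mu,\nu)$.
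\end{proof}

\begin{lem} \label{lem: Yangian separating}
The operator $D_t$ is injective on $\CE_{\beta}$ for every $\beta \in \BQ_>$.
\end{lem}
\begin{proof}
The formulas $\partial(x_{i,n}^{\pm}) = n\,x_{i,n-1}^{\pm}$ and $\partial(\xi_{i,p}) = p\,\xi_{i,p-1}$ respect the defining relations. They define a derivation $\partial$ of $Y_{\nu}$, the infinitesimal shift of the spectral parameter. It preserves weights. It is locally nilpotent, because each generator is killed by a power of it.

By \eqref{eq: t x}, the derivation $[\partial, \ad t]$ sends $x_{j,n}^{\pm}$ to $\pm x_{j,n}^{\pm}$ and kills the $\xi_{i,p}$. So it acts on $(Y_{\nu})_{\beta}$ as the scalar $|\beta|$. Letting $\partial$ act on the second tensor factor of $\CE_{\beta}$, we get $[\partial, D_t] = |\beta|$, and hence
\begin{equation} \label{eq: Weyl}
\partial^nD_t - D_t\,\partial^n = n\,|\beta|\,\partial^{n-1} \quad \textrm{for } n \geq 1.
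\end{equation}
Suppose that $D_t(X) = 0$ with $X \neq 0$, and take $n \geq 1$ minimal such that $\partial^nX = 0$. Then \eqref{eq: Weyl} gives $n\,|\beta|\,\partial^{n-1}X = 0$, a contradiction.
\end{proof}

\begin{theorem} \label{thm: Yangian}
Let $\mu, \nu$ be coweights, let $\Bp$ be a tuple of monic polynomials of coweight $\zeta$, and let $\beta \in \BQ_+$. Then $\Theta_{\beta}(z)$ and $\widetilde{\Theta}_{\beta}(z)$ are polynomials of degree at most $\langle\zeta,\beta\rangle$ with coefficients in $(Y_{\mu}^-)_{-\beta} \otimes (Y_{\nu}^+)_{\beta}$.
\end{theorem}
\begin{proof}
By Lemmas \ref{lem: Yangian pure} and \ref{lem: Yangian separating}, Proposition \ref{prop: criterion} applies with $\CH = \{t\}$.
\end{proof}

\begin{example}
Take $\beta = \alpha_j$, and let $\sigma_1, \sigma_2$ denote $\sigma$ acting on the two tensor factors. On $\CP_{\alpha_j}$ we have $D_t = \sigma_2 - \sigma_1$, and \eqref{eq: commutator} gives a divided difference:
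$$ \Theta_{\alpha_j}(z) = \frac{\Bp_j(\sigma_2-z) - \Bp_j(\sigma_1-z)}{\sigma_2-\sigma_1}\,(x_{j,0}^- \otimes x_{j,0}^+). $$
For $\Bp_j(u) = u$ this equals $x_{j,0}^- \otimes x_{j,0}^+$, in agreement with \cite[Example 5.8]{Z}.
\end{example}

\begin{rem}
By \eqref{eq: Weyl}, the locally finite sum $\sum_{n\geq1}\frac{(-1)^{n-1}}{n!\,|\beta|^n}D_t^{n-1}\partial^n$ is a left inverse of $D_t$ on $\CE_{\beta}$. Together with Lemma \ref{lem: Yangian pure}, it turns \eqref{eq: commutator} into an explicit recursion for the Yangian Theta series in every type.
\end{rem}

\section{Polynomiality for the quantum loop algebra} \label{sec: poly loop}
In this section we verify the criterion for $U \otimes U$. For $s \neq 0$ put $\hat{h}_s := \sum_{i\in I}\hat{h}_{i,s}$, so that $[\hat{h}_s, x_{j,n}^{\pm}] = \pm x_{j,n+s}^{\pm}$. We abbreviate $D_{\hat{h}_s}$ to $D_s$.

\begin{lem} \label{lem: loop separating}
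For each $\varepsilon \in \{1,-1\}$, the set $\{\hat{h}_{\varepsilon s} : s > 0\}$ is separating.
\end{lem}
\begin{proof}
Fix $\beta \in \BQ_>$.

\medskip

\noindent {\bf Step 1: one tensor factor.} We show that if $x \in U_{\beta}$ commutes with $\hat{h}_{\varepsilon s}$ for all $s > 0$, then $x = 0$. Put $G := \exp(\sum_{s>0}\hat{h}_{\varepsilon s}u^s/s)$. Let $\varphi^-$ be conjugation by $G$ on $U^-$, and let $\varphi^+$ be conjugation by $G^{-1}$ on $U^+$. As in \eqref{eq: T x},
$$ \varphi^{\pm}(x_{j,n}^{\pm}) = x_{j,n}^{\pm} - u\,x_{j,n+\varepsilon}^{\pm}. $$
So the restriction of $\varphi^{\pm}$ to $U^{\pm}_{\pm\gamma}$ is a polynomial in $u$ of degree at most $|\gamma|$. Its coefficient of $(-u)^{|\gamma|}$ is a linear map $\Sigma_{\varepsilon}$ which adds $\varepsilon$ to every mode index in a monomial. This map is bijective, with inverse $\Sigma_{-\varepsilon}$.

By (U1), write $x = \sum_{\gamma}x_{\gamma}$ with $x_{\gamma} \in U^-_{-\gamma} \otimes U^0 \otimes U^+_{\gamma+\beta}$. Conjugation by $G$ acts on each of these spaces as $\varphi^- \otimes \Id \otimes (\varphi^+)^{-1}$, and it fixes $x$. Therefore
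$$ (\varphi^- \otimes \Id \otimes \Id)(x_{\gamma}) = (\Id \otimes \Id \otimes \varphi^+)(x_{\gamma}). $$
The left-hand side has degree at most $|\gamma| < |\gamma+\beta|$ in $u$. Comparing coefficients of $u^{|\gamma+\beta|}$ gives $(\Id \otimes \Id \otimes \Sigma_{\varepsilon})(x_{\gamma}) = 0$, so $x_{\gamma} = 0$.

\medskip

\noindent {\bf Step 2: two tensor factors.} Suppose that $0 \neq X \in \CE_{\beta}$ is killed by $D_{\varepsilon s}$ for all $s > 0$. Write $X = \sum_nX_n$, where the second tensor factor of $X_n$ has $\BZ$-degree $\varepsilon n$, and take $n$ maximal with $X_n \neq 0$. The part of $D_{\varepsilon s}(X)$ whose second factor has degree $\varepsilon(n+s)$ is $[1 \otimes \hat{h}_{\varepsilon s}, X_n]$. This vanishes for all $s > 0$, so $X_n = 0$ by Step 1, a contradiction.
\end{proof}

The next lemma also follows from the formula of \cite{KT,EKP} that expresses $\Delta(h_{i,s})$ by conjugation with a factor of the universal R-matrix. The direct proof below compares the powers of the $k_i$ that can occur for $s > 0$ and for $s < 0$.

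\begin{lem} \label{lem: loop pure}
The element $\hat{h}_s$ is pure for every $s \neq 0$.
\end{lem}
\begin{proof}
Consider the two subspaces of $U \otimes U$
$$ \CM^{\pm} := \bigoplus_{\gamma,\gamma'\in\BQ_+} \big(U^-\, k_{\mp\gamma}H^{\pm}\, U^+_{\gamma}\big) \otimes \big(U^-_{-\gamma'}\, k_{\mp\gamma'}H^{\pm}\, U^+\big). $$
They contain $U^- \otimes U^+$ and are stable under every $D_s$. By (U1), the intersection $k_{-\gamma}H^+ \cap k_{\gamma}H^-$ is zero if $\gamma \neq 0$ and is $\BC$ if $\gamma = 0$. Hence, by the triangular decomposition,
\begin{equation} \label{eq: intersection}
\CM^+ \cap \CM^- = U^- \otimes U^+.
\end{equation}
By \eqref{eq: DJ}, we have $\Delta(N^+) \subset \sum_{\beta\in\BQ} N^+k_{\beta} \otimes N^+_{\beta}$ and $\Delta(N^-) \subset \sum_{\beta\in\BQ} N^-_{-\beta} \otimes N^-k_{-\beta}$. For $s > 0$ we have $\hat{h}_{\pm s} \in N^{\pm}$, so for $\beta \in \BQ_>$ we get
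\begin{equation} \label{eq: M}
\rho_{\beta}(\hat{h}_s) \in N^+_{-\beta}k_{\beta} \otimes N^+_{\beta} \subset \CM^+, \qquad \rho_{\beta}(\hat{h}_{-s}) \in N^-_{-\beta} \otimes N^-_{\beta}k_{-\beta} \subset \CM^-.
\end{equation}
The two inclusions follow from (U3). For instance, $N^+_{-\beta}$ lies in the sum of the spaces $U^-_{-\beta-\gamma}\,k_{-\beta-\gamma}H^+\,U^+_{\gamma}$, and multiplication by $k_{\beta}$ replaces $k_{-\beta-\gamma}$ with $k_{-\gamma}$.

We now prove by induction on $|\beta|$ that $\rho_{\beta}(\hat{h}_s) \in \CP_{\beta}$ for all $s \neq 0$. For $s, s' > 0$, the component in $\CE_{\beta}$ of the relation $[\Delta(\hat{h}_s), \Delta(\hat{h}_{-s'})] = 0$ reads
$$ D_s\big(\rho_{\beta}(\hat{h}_{-s'})\big) - D_{-s'}\big(\rho_{\beta}(\hat{h}_s)\big) = \sum_{\gamma,\,\beta-\gamma\,\in\,\BQ_>}\big[\rho_{\gamma}(\hat{h}_{-s'}),\, \rho_{\beta-\gamma}(\hat{h}_s)\big]. $$
The sum is empty if $|\beta| = 1$, and in general it lies in $\CP_{\beta}$ by the induction hypothesis. By \eqref{eq: M}, the first term on the left lies in $\CM^-$ and the second in $\CM^+$. Their difference lies in both spaces, hence so does each term. By \eqref{eq: intersection}, both terms lie in $\CP_{\beta}$, for all $s, s' > 0$.

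Fix $s'$ and let $s$ vary. Lemmas \ref{lem: complement} and \ref{lem: loop separating} give $\rho_{\beta}(\hat{h}_{-s'}) \in \CP_{\beta}$. Fixing $s$ and letting $s'$ vary gives $\rho_{\beta}(\hat{h}_s) \in \CP_{\beta}$ in the same way.
\end{proof}

\begin{theorem} \label{thm: loop}
Let $\Bp$ be a tuple of polynomials with constant term $1$, of coweight $\zeta$, and let $\beta \in \BQ_+$. Then $\Theta_{\beta}(z)$ and $\widetilde{\Theta}_{\beta}(z)$ are polynomials of degree at most $\langle\zeta,\beta\rangle$ with coefficients in $U_q^-(\mathfrak{c})_{-\beta} \otimes U_q^+(\mathfrak{c})_{\beta}$.
\end{theorem}
\begin{proof}
By Lemmas \ref{lem: loop separating} and \ref{lem: loop pure}, Proposition \ref{prop: criterion} applies with $\CH = \{\hat{h}_s : s > 0\}$. It gives the degree bound, with coefficients in $U^-_{-\beta} \otimes U^+_{\beta}$. The coefficients of $T_{\Bp}(z)^{\pm1}$ belong to the Hopf subalgebra $U_q(\mathfrak{c})$. So those of $\Theta_{\beta}(z)$ and $\widetilde{\Theta}_{\beta}(z)$ also belong to $U_q(\mathfrak{c}) \otimes U_q(\mathfrak{c})$, whose intersection with $U^-_{-\beta} \otimes U^+_{\beta}$ is $U_q^-(\mathfrak{c})_{-\beta} \otimes U_q^+(\mathfrak{c})_{\beta}$.
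\end{proof}

\begin{thebibliography}{99}

\bibitem{Beck1} J. Beck, {\it Braid group action and quantum affine algebras}, Comm. Math. Phys. {\bf 165} (1994), 555--568.

\bibitem{Beck2} J. Beck, {\it Convex bases of PBW type for quantum affine algebras}, Comm. Math. Phys. {\bf 165} (1994), 193--199.

\bibitem{Da1} I. Damiani, {\it La R-matrice pour les alg\`ebres quantiques de type affine non tordu}, Ann. Sci. \'Ecole Norm. Sup. {\bf 31} (1998), 493--523.

\bibitem{Da2} I. Damiani, {\it From the Drinfeld realization to the Drinfeld--Jimbo presentation of affine quantum algebras: injectivity}, Publ. Res. Inst. Math. Sci. {\bf 51} (2015), 131--171.

\bibitem{EKP} B. Enriquez, S. Khoroshkin and S. Pakuliak, {\it Weight functions and Drinfeld currents}, Comm. Math. Phys. {\bf 276} (2007), 691--725.

\bibitem{FJMM} B. Feigin, M. Jimbo, T. Miwa and E. Mukhin, {\it Finite type modules and Bethe ansatz equations}, Ann. Henri Poincar\'e {\bf 18} (2017), 2543--2579.

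\bibitem{FKPRW} M. Finkelberg, J. Kamnitzer, K. Pham, L. Rybnikov and A. Weekes, {\it Comultiplication for shifted Yangians and quantum open Toda lattice}, Adv. Math. {\bf 327} (2018), 349--389.

\bibitem{FH} E. Frenkel and D. Hernandez, {\it Baxter's relations and spectra of quantum integrable models}, Duke Math. J. {\bf 164} (2015), 2407--2460.

\bibitem{GTLW} S. Gautam, V. Toledano Laredo and C. Wendlandt, {\it The meromorphic R-matrix of the Yangian}, Progr. Math. {\bf 340} (2021), 201--269; arXiv:1907.03525.

\bibitem{GKLO} A. Gerasimov, S. Kharchev, D. Lebedev and S. Oblezin, {\it On a class of representations of the Yangian and moduli space of monopoles}, Comm. Math. Phys. {\bf 260} (2005), 511--525.

\bibitem{GNW} N. Guay, H. Nakajima and C. Wendlandt, {\it Coproduct for Yangians of affine Kac--Moody algebras}, Adv. Math. {\bf 338} (2018), 865--911.

\bibitem{Her} D. Hernandez, {\it Representations of quantum affinizations and fusion product}, Transform. Groups {\bf 10} (2005), 163--200.

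\bibitem{HZ} D. Hernandez and H. Zhang, {\it Shifted Yangians and polynomial R-matrices}, Publ. Res. Inst. Math. Sci. {\bf 60} (2024), 1--69; arXiv:2103.10993.

\bibitem{KT} S. Khoroshkin and V. Tolstoy, {\it Twisting of quantum (super)algebras. Connection of Drinfeld's and Cartan--Weyl realizations for quantum affine algebras}, arXiv:hep-th/9404036.

\bibitem{Knight} H. Knight, {\it Spectra of tensor products of finite dimensional representations of Yangians}, J. Algebra {\bf 174} (1995), 187--196.

\bibitem{Milot} J. Milot, {\it Coproduct of modified Drinfeld--Cartan series for Yangians and quantum affine algebras in type A}, arXiv:2603.09537.

\bibitem{Neg} A. Negu\c{t}, {\it A new new coproduct on quantum loop algebras}, arXiv:2602.01130.

\bibitem{Z} H. Zhang, {\it Theta series for quantum loop algebras and Yangians}, arXiv:2307.04043.

\bibitem{Z2} H. Zhang, {\it Unitriangular R-matrices of quantum affine algebras and Yangians via Theta series}, arXiv:2607.02287.

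\end{thebibliography}

\end{document}
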